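\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wn}{\widetilde{\nabla}}
\newcommand{\Vol}{{\rm Vol}}
\newcommand{\Rea}{{\rm Re}}
\newcommand{\avg}{\frac{1}{{\rm Vol}(M)}\int_M}
\newcommand{\findemo}{\hfill$\square$\medskip}

\newtheorem{ethm}{Theorem}[section]
\newtheorem{elem}[ethm]{Lemma}
\newtheorem{ecor}[ethm]{Corollary}
\newtheorem{prop}[ethm]{Proposition}
\newtheorem{erem}[ethm]{Remark}
\newtheorem{erems}[ethm]{Remarks}

\title{Optimal upper bounds for the Dirac operator on hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\begin{tabular}{p{120mm}}
{\small{\bf Abstract:}
We improve the upper bound of Ginoux, Habib and Raulot for the first Dirac eigenvalue of a closed hypersurface in a spin manifold with a twistor spinor. The new bound allows the spinor to vanish, and it is attained by an infinite-dimensional family of hypersurfaces of revolution. In hyperbolic space we determine the best possible bound in terms of the $L^2$-norm of the mean curvature, in every dimension and for every value of that norm. This gives a negative answer to the question whether the Reilly inequality of El Soufi and Ilias holds for the Dirac operator. We prove the corrected inequality, with its optimal constant, in every ambient manifold of dimension at least four which carries a twistor spinor.}
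\end{tabular}\end{center}


\section{Introduction}

Consider a closed, connected and oriented hypersurface $M^n$, $n\geq2$, immersed by a map $\iota$ into a Riemannian manifold $(\wM^{n+1},g)$. We write $H$ for its normalized mean curvature and $R(\iota)$ for the mean of the ambient sectional curvatures of its tangent planes. Extending a theorem of R.C.~Reilly \cite{Reilly}, A.~El Soufi and S.~Ilias \cite{EI} bounded the first positive eigenvalue of the Laplacian by
\begin{equation}\label{eq:EI}
\lambda_1(\Delta)\leq\frac{n}{\Vol(M)}\int_M\big(H^2+R(\iota)\big)dv_g
\end{equation}
whenever $\wM$ is conformal to an open subset of the round sphere. This covers the three space forms, where $R(\iota)$ is the constant curvature $\kappa\in\{0,1,-1\}$.

If $\wM$ is spin, one can ask for similar bounds on the smallest eigenvalue $\lambda_1(D_M^2)$ of the squared Dirac operator of $M$. For the space forms with $\kappa=0$ and $\kappa=1$, C.~B\"ar \cite{Baer} obtained the sharp estimate
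\begin{equation}\label{eq:Baer}
\lambda_1(D_M^2)\leq\frac{n^2}{4\Vol(M)}\int_M\big(H^2+\kappa\big)dv_g.
\end{equation}
In the hyperbolic space $\Hy^{n+1}$, N.~Ginoux proved in \cite{Gin02} a version of (\ref{eq:Baer}) with an error term depending on a spinor, and in \cite{Gin03} the inequality
\begin{equation}\label{eq:Ginoux}
\lambda_1(D_M^2)\leq\frac{n^2}{4}\sup_M\big(H^2-1\big).
\end{equation}
All these estimates follow from a theorem of N.~Ginoux, G.~Habib and S.~Raulot \cite[Thm.~3.3]{GHR}: if $\wM$ carries a twistor spinor $\psi$ which does not vanish anywhere on $M$, then
\begin{equation}\label{eq:GHR}
\lambda_1(D_M^2)\leq\lambda_1(L_\psi),\qquad
L_\psi f:=\Delta f-2g(\nabla\ln|\psi|,\nabla f)+\frac{n^2}{4}\big(H^2+R(\iota)\big)f.
\end{equation}
They left open whether (\ref{eq:Baer}) is true for $\kappa=-1$, see \cite[Rem.~3.4]{GHR}. Later, Q.~Chen and L.~Sun \cite{CS} used twistor spinors to bound the infimum of the normalized Dirac eigenvalue over the conformal class of $M$, which does not control the eigenvalue of the given metric. Recent work of J.~Ge and X.~Yang \cite{GY} and of Y.~Zhao \cite{Zhao} concerns equality in (\ref{eq:Baer}) for $\kappa=1$ and its link with Yau's conjecture. We do not address that problem.

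\medskip

Our first result sharpens (\ref{eq:GHR}) and removes the assumption on the zeros of $\psi$. We replace $L_\psi$ by two drifting Schr\"odinger operators, one for each chiral half of $\psi$, and obtain a number $\mu(\psi)$ with
\[\lambda_1(D_M^2)\leq\mu(\psi)\leq\lambda_1(L_\psi)\]
(Theorem \ref{t:chiral}). The first inequality is an equality for all spheres of revolution whose meridians are monotone along the axis. In Euclidean space, the second one is strict for all of these except the round spheres (Theorem \ref{t:revolution}).

We then solve the hyperbolic problem. For $h\geq1$ set
\begin{equation}\label{eq:Lambda}
\Lambda_n(h):=\frac1{16}\Big(nh+\sqrt{n^2h^2-4(n-1)}\Big)^2-\frac{(n-1)^2}{4}.
\end{equation}
We show that every closed hypersurface of $\Hy^{n+1}$ satisfies
\[\lambda_1(D_M^2)<\Lambda_n(h),\qquad\textrm{where }h^2=\avg H^2dv_g,\]
and that $\Lambda_n(h)$ is the exact supremum for every $n\geq2$ and every $h>1$ (Theorems \ref{t:imaginary} and \ref{t:optimal}). The supremum is approached by long tubes around a geodesic, and not by spheres. Since $\Lambda_n(h)>\frac{n^2}{4}(h^2-1)$, the estimate (\ref{eq:Baer}) fails for $\kappa=-1$ in all dimensions.

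The correct counterpart of (\ref{eq:EI}) turns out to be
\[\lambda_1(D_M^2)\leq\frac{n(n-1)^2}{4(n-2)}\cdot\avg\big(H^2+R(\iota)\big)dv_g\qquad(n\geq3).\]
It holds as soon as $\wM$ carries a non-trivial twistor spinor (Theorem \ref{t:twistor}). Its constant is optimal, and no constant works for $n=2$ (Corollary \ref{c:constant}). Under the hypothesis of El Soufi and Ilias, a multiple of $\lambda_1(\Delta)$ can be added to the left-hand side so that geodesic spheres give equality (Theorem \ref{t:coupled}). Finally, we show by examples that equality in (\ref{eq:GHR}) forces neither constant mean curvature nor umbilicity (Proposition \ref{p:examples}).


\section{Preliminaries and notations}

We refer to \cite{Ginouxbook} for the basic facts on Dirac operators of hypersurfaces and to \cite{BFGK} for twistor spinors. Throughout, $\wM^{n+1}$ is a connected Riemannian spin manifold. The hypersurface $M^n$, $n\geq2$, is closed, connected, oriented and immersed, and it carries the induced metric and spin structure. Its unit normal is $\nu$, its Weingarten map is $A=-\wn\nu$, and $H=\frac1n{\rm tr}A$. The Laplacian $\Delta$ of $M$ is non-negative. Unless otherwise indicated, integrals are taken with respect to $dv_g$. We put
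\[W:=H^2+R(\iota),\qquad\|H\|_p:=\Big(\avg|H|^p\Big)^{1/p}.\]

The bundle $\Sigma:=\Sigma\wM_{|M}$ carries the connection $\nabla_X=\wn_X-\frac12A(X)\cdot\nu\cdot$ and the self-adjoint operator $D=\sum_je_j\cdot\nu\cdot\nabla_{e_j}$, where $(e_j)$ is a local orthonormal frame of $TM$. This operator is $D_M$ for even $n$ and $D_M\oplus-D_M$ for odd $n$. Hence $\lambda_1(D_M^2)$ is the minimum of $\|D\varphi\|^2/\|\varphi\|^2$ over the non-zero sections of $\Sigma$. One has
\begin{equation}\label{eq:D}
D\varphi=\frac{nH}{2}\varphi-\nu\cdot\sum_je_j\cdot\wn_{e_j}\varphi,\qquad D(\nu\cdot\varphi)=-\nu\cdot D\varphi,
\end{equation}
and $D(f\varphi)=fD\varphi+\nabla f\cdot\nu\cdot\varphi$. For real $f$, the last formula gives $|D(f\varphi)|^2=|\nabla f|^2|\varphi|^2+\Rea\langle D(f^2\varphi),D\varphi\rangle$, so that
\begin{equation}\label{eq:IMS}
\|D(f\varphi)\|^2=\int_M|\nabla f|^2|\varphi|^2+f^2\,\Rea\langle D^2\varphi,\varphi\rangle.
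\end{equation}
The Hermitian involution $i\nu\cdot$ splits each section orthogonally into its chiral halves $\varphi_\pm:=\frac12(\varphi\pm i\nu\cdot\varphi)$. By (\ref{eq:D}), $D$ exchanges the two chiralities and $D^2$ preserves them.

Let $P:=\frac1{n-1}\big(\widetilde{\rm Ric}-\frac{\widetilde S}{2n}{\rm Id}\big)$ be the Schouten tensor of $\wM$. Then $R(\iota)=\frac2n\sum_jg(P(e_j),e_j)$. A \emph{twistor spinor} is a spinor field $\psi$ on $\wM$ for which there is a spinor field $\chi$ with
\begin{equation}\label{eq:twistor}
\wn_X\psi=X\cdot\chi\quad\textrm{for all }X;\qquad\textrm{one then has}\quad\wn_X\chi=\frac12P(X)\cdot\psi
\end{equation}
(see \cite[Prop.~A.2.1]{Ginouxbook}). The zeros of a non-trivial twistor spinor are isolated. If $g=u^2\overline g$ and $\overline\psi$ is a twistor spinor for $\overline g$, then $u^{1/2}\overline\psi$ is a twistor spinor for $g$, under the usual isometric identification of the spinor bundles. By an \emph{imaginary Killing spinor} we mean a non-trivial twistor spinor with $\chi=\pm\frac i2\psi$. Such a spinor has no zeros, so (\ref{eq:twistor}) forces $P=-\frac12{\rm Id}$ and $R(\iota)=-1$. The space $\Hy^{n+1}$ carries imaginary Killing spinors.

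To a twistor spinor $\psi$ we attach the functions $u$, $Q$ and the real vector field $\xi$ on $\wM$ given by
\[u:=|\psi|^2,\qquad Q:=4u|\chi|^2-|\wn u|^2,\qquad g(\xi,X):=\langle iX\cdot\psi,\psi\rangle.\]
We also need the following vector field on $M$, where $T$ denotes the tangential part:
\[Y:=\frac n2\Big(\nabla H-\frac1{n-1}\widetilde{\rm Ric}(\nu)^T\Big).\]
The identities of the next lemma are known; the first one is taken from the proof of \cite[Thm.~3.3]{GHR}.

\begin{elem}\label{l:basic}
For every twistor spinor $\psi$ one has $Q\geq0$ and
\begin{align}
D^2\psi&=\frac{n^2}{4}W\psi+Y\cdot\nu\cdot\psi,\label{eq:D2}\\
\wn^2u&=2|\chi|^2g-u\,g(P\cdot,\cdot),\label{eq:Hess}\\
-\Delta u&=2n|\chi|^2-\frac n2R(\iota)u+nH\nu(u).\label{eq:Lapu}
\end{align}
\end{elem}

{\it Proof:} By (\ref{eq:D}) and (\ref{eq:twistor}),
\[D\psi=\frac{nH}2\psi+n\,\nu\cdot\chi,\qquad
D\chi=\frac{nH}{2}\chi+\frac12\nu\cdot\Big(\frac n2R(\iota)\psi-P(\nu)^T\cdot\nu\cdot\psi\Big).\]
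Inserting these into $D^2\psi=\frac n2\nabla H\cdot\nu\cdot\psi+\frac{nH}{2}D\psi-n\,\nu\cdot D\chi$ gives (\ref{eq:D2}). Next, $X(u)=2\Rea\langle X\cdot\chi,\psi\rangle$. This implies $Q\geq0$ by the Cauchy--Schwarz inequality, and (\ref{eq:Hess}) after one more differentiation. The trace of (\ref{eq:Hess}) over $TM$ is (\ref{eq:Lapu}).
\findemo


\section{Upper bounds in terms of two Laplace-type operators}

Fix a non-trivial twistor spinor $\psi$ on $\wM$. On $M$ we define the weights
\[u_\pm:=u\pm g(\xi,\nu)=2|\psi_\pm|^2\geq0\]
and, for $f\in C^\infty(M,\R)$, the quadratic forms
\begin{align*}
q_0(f)&:=\int_Mu\Big(|\nabla f|^2+\frac{n^2}{4}Wf^2\Big),\\
q_\pm(f)&:=\int_Mu_\pm\Big(|\nabla f|^2+\frac{n^2}{4}Wf^2\Big)\pm g(\xi,Y)f^2.
\end{align*}
We set
\[\mu_0(\psi):=\inf_f\frac{q_0(f)}{\int_Muf^2},\qquad\mu_\pm(\psi):=\inf_f\frac{q_\pm(f)}{\int_Mu_\pm f^2},\qquad\mu(\psi):=\min_\pm\mu_\pm(\psi).\]
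The infima run over the functions for which the denominator is positive, with $\inf\emptyset=+\infty$. If $\psi$ has no zero on $M$, then $\mu_0(\psi)=\lambda_1(L_\psi)$. Likewise, if $u_\pm$ is positive, then $\mu_\pm(\psi)$ is the first eigenvalue of the drifting Schr\"odinger operator
\[L^\pm_\psi f:=\Delta f-g(\nabla\ln u_\pm,\nabla f)+\Big(\frac{n^2}{4}W\pm\frac{g(\xi,Y)}{u_\pm}\Big)f.\]
Reversing $\nu$ exchanges $\mu_+$ and $\mu_-$, so $\mu(\psi)$ does not depend on the orientation.

\begin{ethm}\label{t:chiral}
For every non-trivial twistor spinor $\psi$ on $\wM$, with or without zeros on $M$, one has
\[\lambda_1(D_M^2)\leq\mu(\psi)\leq\mu_0(\psi).\]
\end{ethm}

{\it Proof:} The endomorphism $Y\cdot\nu\cdot$ is skew-Hermitian and $\nu\cdot Y\cdot\nu=Y$. Therefore
\[\Rea\langle Y\cdot\nu\cdot\psi,\psi_\pm\rangle=\pm\frac12\Rea\langle i\nu\cdot Y\cdot\nu\cdot\psi,\psi\rangle=\pm\frac12g(\xi,Y).\]
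As $D^2$ preserves chirality, (\ref{eq:D2}) yields
\[2\Rea\langle D^2\psi_\pm,\psi_\pm\rangle=2\Rea\langle D^2\psi,\psi_\pm\rangle=\frac{n^2}{4}Wu_\pm\pm g(\xi,Y).\]
Together with (\ref{eq:IMS}), this shows that
\begin{equation}\label{eq:qpm}
q_\pm(f)=2\|D(f\psi_\pm)\|^2,\qquad\int_Mu_\pm f^2=2\|f\psi_\pm\|^2.
\end{equation}
The first inequality now follows from the min-max principle. Moreover, $q_\pm(f)\geq\mu(\psi)\int_Mu_\pm f^2$ for every $f$, both sides being zero if $f\psi_\pm=0$. Since $q_++q_-=2q_0$ and $u_++u_-=2u$, the sum of these two inequalities gives $\mu(\psi)\leq\mu_0(\psi)$.
\findemo

Constant test functions already improve (\ref{eq:Baer}) in Euclidean space.

\begin{ecor}
Every closed hypersurface of $\R^{n+1}$ satisfies
\[\lambda_1(D_M^2)\leq\frac{n^2}{4\Vol(M)}\left(\int_MH^2-\Big|\int_MH^2\nu\Big|\right).\]
\end{ecor}

{\it Proof:} Given a unit vector $e$, choose a constant unit spinor $\psi$ with $ie\cdot\psi=\psi$. Then $\xi=e$ and $D\psi_+=\frac{nH}{2}\psi_-$. By (\ref{eq:qpm}), $q_+(1)=\frac{n^2}{4}\int_MH^2(1-g(e,\nu))$. Since $\int_M\nu=0$, we have $\int_Mu_+=\Vol(M)$. It remains to optimize in $e$.
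\findemo

\begin{erem}
{\rm The test spinors $f\psi$ are those of \cite{GHR}; the gain comes from using their two halves separately. For surfaces in $\R^3$, test spinors built from a parallel spinor and its product with $\nu$ were considered by I.~Agricola and T.~Friedrich \cite{AF}.}
\end{erem}


\section{Reilly-type inequalities}

We now turn to bounds in which the spinor no longer appears. On the set where $\psi\neq0$, put $w:=\ln u$. Divide (\ref{eq:Lapu}) by $u$, and use $\Delta w=u^{-1}\Delta u+|\nabla w|^2$ and $4u^{-1}|\chi|^2=Qu^{-2}+|\nabla w|^2+\nu(w)^2$. The result is
\begin{equation}\label{eq:key}
W=\frac{n-2}{n}|\nabla w|^2+\big(H+\nu(w)\big)^2+Qu^{-2}+\frac2n\Delta w.
\end{equation}
This is a form of the conformal transformation law for $W$ on which the proof of (\ref{eq:EI}) in \cite{EI} is based. If $\psi$ has no zero on $M$, the choice $f=u^{-1/2}$ in $q_0$ gives the inequality of \cite{Gin02}:
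\begin{equation}\label{eq:Gin02}
\lambda_1(D_M^2)\leq\avg\Big(\frac{n^2}{4}W+\frac14|\nabla w|^2\Big).
\end{equation}
We shall estimate its last term without loss.

\begin{ethm}\label{t:twistor}
If $n\geq3$ and $\wM$ carries a non-trivial twistor spinor, then
\begin{equation}\label{eq:twReilly}
\lambda_1(D_M^2)\leq\frac{n(n-1)^2}{4(n-2)}\cdot\avg\big(H^2+R(\iota)\big).
\end{equation}
\end{ethm}

{\it Proof:} The function $u$ has finitely many zeros on $M$. Away from them, (\ref{eq:key}) and $Q\geq0$ give $uW\geq u^{-1}|\nabla u|^2+\frac2n\Delta u$. Divide by $u_\varepsilon:=u+\varepsilon$, where $\varepsilon>0$, and integrate. Since $\int_Mu_\varepsilon^{-1}\Delta u=-\int_Mu_\varepsilon^{-2}|\nabla u|^2$, we get
\[\int_MW\frac{u}{u_\varepsilon}\geq\frac{n-2}{n}\int_M\frac{|\nabla u|^2}{u_\varepsilon^2}.\]
Theorem \ref{t:chiral} then implies
\[\lambda_1(D_M^2)\int_M\frac{u}{u_\varepsilon}\leq q_0(u_\varepsilon^{-1/2})\leq\int_M\frac{|\nabla u|^2}{4u_\varepsilon^2}+\frac{n^2}{4}W\frac{u}{u_\varepsilon}
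\leq\Big(\frac{n}{4(n-2)}+\frac{n^2}{4}\Big)\int_MW\frac{u}{u_\varepsilon}.\]
Letting $\varepsilon\to0$ gives (\ref{eq:twReilly}).
\findemo

When $\wM$ is conformally spherical, the terms discarded in this proof control the Laplacian.

\begin{ethm}\label{t:coupled}
Let $n\geq2$. Assume that there is a conformal immersion $\Pi:\wM\to\Sp^{n+1}$ and that the spin structure of $\wM$ is the one pulled back by $\Pi$. Then
\begin{equation}\label{eq:coupled}
4(n-2)\,\lambda_1(D_M^2)+\lambda_1(\Delta)\leq\frac{n(n-1)^2}{\Vol(M)}\int_M\big(H^2+R(\iota)\big).
\end{equation}
In $\R^{n+1}$ and in $\Hy^{n+1}$, equality holds if and only if $M$ is a geodesic sphere.
\end{ethm}

{\it Proof:} By the balancing lemma of Hersch and Li--Yau \cite{LY}, we can compose $\Pi$ with a conformal transformation of $\Sp^{n+1}$ so that $F:=\Pi\circ\iota:M\to\R^{n+2}$ has mean value zero. Let $\overline g=u^{-2}g$ be the pull-back of the round metric by $\Pi$. The components of $F$ are admissible test functions for $\lambda_1(\Delta)$, so
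\begin{equation}\label{eq:Hersch}
\lambda_1(\Delta)\leq\avg|dF|^2=\frac{n}{\Vol(M)}\int_Mu^{-2}.
\end{equation}
Let $\overline\psi$ be the pull-back of a real Killing spinor of unit length. Then $\psi:=u^{1/2}\overline\psi$ is a twistor spinor for $g$ with $|\psi|^2=u$. By (\ref{eq:Hess}), the Schouten tensor of $\overline g$, as a bilinear form, is
\[g(P\cdot,\cdot)+u^{-1}\wn^2u-\tfrac12u^{-2}|\wn u|^2g=\tfrac12Q\,\overline g.\]
Hence $Q=1$. Integrating (\ref{eq:key}) and using (\ref{eq:Hersch}), we obtain
\[(n-2)\int_M|\nabla w|^2\leq n\int_MW-n\int_M\big(H+\nu(w)\big)^2-\lambda_1(\Delta)\Vol(M).\]
Adding $4(n-2)\Vol(M)$ times (\ref{eq:Gin02}) proves (\ref{eq:coupled}), because $n^2(n-2)+n=n(n-1)^2$.

On a geodesic sphere of intrinsic curvature $K$ one has $W=K$, $\lambda_1(\Delta)=nK$ and $\lambda_1(D_M^2)=n^2K/4$, so equality holds. Conversely, suppose that equality holds in $\R^{n+1}$ or $\Hy^{n+1}$. Then $H=-\nu(w)$ and $\Delta F=\lambda_1(\Delta)F$. As $|F|=1$, the latter equation gives $nu^{-2}=|dF|^2=\lambda_1(\Delta)$. Thus $u$ is constant on $M$, and $\wn u=-uH\nu$ along $M$. By (\ref{eq:Hess}), $\wn^2u=\beta g$ for some function $\beta$. Differentiating along $X\in TM$ yields $\beta X=uHA(X)-uX(H)\nu$. So $H$ is constant, and it is non-zero since these spaces contain no closed minimal hypersurface. It follows that $M$ is totally umbilical, hence a geodesic sphere.
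\findemo

\begin{erem}
{\rm For $n=2$, (\ref{eq:coupled}) reduces to (\ref{eq:EI}). Applied to an equator of $\Sp^{n+1}$, with a conformal factor invariant under the reflection in it, (\ref{eq:coupled}) gives an intrinsic statement: every metric on $\Sp^n$ conformal to the round one satisfies $4(n-2)\lambda_1(D_M^2)+\lambda_1(\Delta)\leq(n-1)\overline S$, where $\overline S$ is its mean scalar curvature.}
\end{erem}

For imaginary Killing spinors there is a finer estimate, which also covers surfaces. The function $\tau\mapsto\frac{n-1}{\tau}+\tau$ is strictly decreasing on $(0,1]$ and takes the value $n$ at $\tau=1$. Hence for $h\geq1$ there is a unique $\tau\in(0,1]$ with $nh=\frac{n-1}{\tau}+\tau$. In terms of $\tau$, the increasing function (\ref{eq:Lambda}) reads
\begin{equation}\label{eq:Lambdatau}
\Lambda_n(h)=\frac{(n-1)^2}{4}\big(\tau^{-2}-1\big)=\frac{n^2}{4}(h^2-1)+\frac14(1-\tau^2).
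\end{equation}

\begin{ethm}\label{t:imaginary}
Let $n\geq2$ and assume that $\wM$ carries an imaginary Killing spinor. Then $h:=\|H\|_2\geq1$ and
\[\lambda_1(D_M^2)\leq\Lambda_n(h).\]
The inequality is strict if $h>1$.
\end{ethm}

{\it Proof:} Here $4|\chi|^2=u$ and $R(\iota)=-1$. Thus $Q\geq0$ and (\ref{eq:Lapu}) become
\begin{equation}\label{eq:Lapw}
|\nabla w|^2+\nu(w)^2\leq1,\qquad-\Delta w=n+nH\nu(w)-|\nabla w|^2.
\end{equation}
Define $v\in[0,1]$ by $\int_M|\nabla w|^2=(1-v^2)\Vol(M)$. The mean value of $\nu(w)^2$ is at most $v^2$. Integrating the equation in (\ref{eq:Lapw}), we therefore find
\begin{equation}\label{eq:CS}
n-1+v^2=-\frac{n}{\Vol(M)}\int_MH\nu(w)\leq nhv.
\end{equation}
So $v>0$ and $nh\geq\frac{n-1}{v}+v$, which implies $h\geq1$ and $v\geq\tau$. By (\ref{eq:Gin02}) and (\ref{eq:Lambdatau}),
\[\lambda_1(D_M^2)\leq\frac{n^2}{4}(h^2-1)+\frac14(1-v^2)\leq\Lambda_n(h).\]
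If equality holds, then $v=\tau$ and (\ref{eq:CS}) is an equality. This means that $|\nabla w|^2+\nu(w)^2=1$ and $H=-\frac h\tau\nu(w)$ on all of $M$. At a minimum point of $w$, (\ref{eq:Lapw}) then gives $0\leq-\Delta w=n(1-h/\tau)$. Hence $h\leq\tau\leq1$.
\findemo


\section{Optimality and equality cases}

In this section we prove that the preceding estimates cannot be improved. Note that, by (\ref{eq:EI}), every closed hypersurface of $\Hy^{n+1}$ has $\|H\|_2>1$.

\begin{ethm}\label{t:optimal}
Let $n\geq2$, $2\leq p<\infty$ and $h>1$. Among the closed hypersurfaces immersed in $\Hy^{n+1}$ with $\|H\|_p=h$, one has
\[\sup\lambda_1(D_M^2)=\Lambda_n(h),\]
and the supremum is not attained. Its value does not change if only embedded convex spheres are allowed.
\end{ethm}

For $p=\infty$ the answer is different: by (\ref{eq:Ginoux}), the supremum is $\frac{n^2}{4}(h^2-1)$, and geodesic spheres attain it.

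\begin{ecor}\label{c:constant}
For every $n\geq2$ and $h>1$ there is an embedded convex sphere in $\Hy^{n+1}$ with $\|H\|_2=h$ which violates {\rm(\ref{eq:Baer})} with $\kappa=-1$. For $n\geq3$, the constant in {\rm(\ref{eq:twReilly})} is optimal, even for hypersurfaces of $\Hy^{n+1}$. For $n=2$, there is no constant $C$ such that $\lambda_1(D_M^2)\leq C(\|H\|_2^2-1)$ for all closed surfaces in $\Hy^3$.
\end{ecor}

{\it Proof:} By (\ref{eq:Lambdatau}),
\[\frac{\Lambda_n(h)}{h^2-1}=\frac{n^2(n-1)^2}{4\big((n-1)^2-\tau^2\big)}>\frac{n^2}{4}.\]
As $h\to1$ we have $\tau\to1$. The quotient then tends to $\frac{n(n-1)^2}{4(n-2)}$ if $n\geq3$, and to $\infty$ if $n=2$. All three statements now follow from Theorem \ref{t:optimal}.
\findemo

Next we consider Theorem \ref{t:chiral}. Write $\R^{n+1}=\R^n\times\R e$, with $e$ a unit vector, and denote the Euclidean metric by $g_0$. Let $\wM\subset\R^{n+1}$ be a connected ${\rm SO}(n)$-invariant open set with an ${\rm SO}(n)$-invariant metric $g=u^2g_0$. This includes $\R^{n+1}$, $\Hy^{n+1}$ and $\Sp^{n+1}$ minus a point. We take the twistor spinor $\psi=u^{1/2}\psi_0$, where $\psi_0$ is a constant unit spinor with $ie\cdot\psi_0=\psi_0$. By a \emph{monotone sphere of revolution} we mean a smooth closed hypersurface
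\[M=\big\{x(s)\omega+z(s)e\ :\ s\in[0,\ell],\ \omega\in\Sp^{n-1}\big\}\]
with $x(0)=x(\ell)=0$, and with $x>0$ and $z'>0$ on $(0,\ell)$.

\begin{ethm}\label{t:revolution}
Every monotone sphere of revolution in $\wM$ satisfies $\lambda_1(D_M^2)=\mu(\psi)$. If $g=g_0$, then $\mu(\psi)<\lambda_1(L_\psi)$ unless $M$ is a round sphere.
\end{ethm}


\subsection{The Dirac operator on warped products}

Put $m:=n-1$. Suppose that an open subset of $M$ is isometric to $(I\times N^m,ds^2+\rho(s)^2g_N)$, where $I$ is an interval and $N$ is closed. We identify the restrictions of $\Sigma$ to the slices $\{s\}\times N$ by parallel transport along $\partial_s$. The slices are umbilical, and the spinorial Gau\ss{} formula gives the standard expression (see \cite{BGM})
\begin{equation}\label{eq:warped}
D\big(\rho^{-m/2}\alpha\big)=\rho^{-m/2}\,\partial_s\cdot\nu\cdot\big(\alpha'-\rho^{-1}B\alpha\big).
\end{equation}
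Here $B$ is a direct sum of copies of $\pm D_N$, where $D_N$ is the Dirac operator of $(N,g_N)$, and $B$ anticommutes with $\partial_s\cdot\nu\cdot$. A conformal change of the metric by a function of $s$ affects neither the parallel transport along $\partial_s$ nor $B$.

Expand $\alpha$ in an $L^2$-orthonormal eigenbasis of $B$, with eigenvalues $\beta_j$ and coefficients $a_j(s)$. For $\varphi=\rho^{-m/2}\alpha$ we get
\begin{equation}\label{eq:modes}
\|\varphi\|^2=\sum_j\int_I|a_j|^2ds,\qquad\|D\varphi\|^2=\sum_j\int_I\Big|a_j'-\frac{\beta_j}{\rho}a_j\Big|^2ds.
\end{equation}
If $a$ has compact support, or if $|a|$ takes the same value at both ends of $I$, then $\Rea\int_I(a'-\beta\rho^{-1}a)\overline a\,ds=-\beta\int_I\rho^{-1}|a|^2ds$. The Cauchy--Schwarz inequality then yields
\begin{equation}\label{eq:maxrho}
\int_I\Big|a'-\frac\beta\rho a\Big|^2ds\geq\frac{\beta^2}{\max\rho^2}\int_I|a|^2ds.
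\end{equation}

Now let $M$ be a sphere of revolution. The complement of its poles is a warped product with $N=\Sp^m$, and $|\beta_j|\geq m/2$ for all $j$. (For $m=1$ this uses that the spin structure of a parallel extends over a disc.) Since $n\geq2$, the spinors vanishing near the poles are dense in the Sobolev space $H^1$. Thus (\ref{eq:modes}) and (\ref{eq:maxrho}) give the following bound, which goes back to M.~Kraus \cite{Kraus00}:
\begin{equation}\label{eq:Kraus}
\lambda_1(D_M^2)\geq\frac{(n-1)^2}{4\max\rho^2}.
\end{equation}


\subsection{Proof of Theorem \ref{t:optimal}}

Since $1<\|H\|_2\leq\|H\|_p=h$ and $\Lambda_n$ is increasing, Theorem \ref{t:imaginary} gives $\lambda_1(D_M^2)<\Lambda_n(h)$.

For the converse we use long capped tubes. Long cylinders were also used by B.~Ammann and P.~Jammes \cite{AJ} to produce large eigenvalues in a conformal class. In Fermi coordinates around a geodesic, the hyperbolic metric is
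\[dr^2+\cosh^2r\,dz^2+\sinh^2r\,g_{\Sp^{n-1}}.\]
The tube $\{r=a\}$ has constant mean curvature $H_a=\frac1n\big((n-1)\coth a+\tanh a\big)$, which decreases strictly from $\infty$ to $1$ as $a$ increases. Let $r_0$ be the radius with $H_{r_0}=h$. Then $\tau=\tanh r_0$, and (\ref{eq:Lambdatau}) becomes
\[\Lambda_n(h)=\frac{(n-1)^2}{4\sinh^2r_0}.\]

Fix a smooth convex function $\zeta$ on $\R$ which vanishes on $(-\infty,0]$ and is positive on $(0,\infty)$. For $Z>0$, let $d_Z$ be the distance to the slab $\{|z|\leq Z\}$. This slab is convex and is bounded by two disjoint totally geodesic hyperplanes. Hence, for $a>0$, the function
\[G:=\frac{\sinh^2r}{\sinh^2a}+\zeta(d_Z)\]
is smooth, convex, proper and rotationally invariant, with minimum $0$. Its level set $M_{a,Z}:=G^{-1}(1)$ is therefore a smooth embedded convex sphere of revolution. On it we have $\rho=\sinh r\leq\sinh a$, so (\ref{eq:Kraus}) gives
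\begin{equation}\label{eq:tubes}
\lambda_1\big(D_{M_{a,Z}}^2\big)\geq\frac{(n-1)^2}{4\sinh^2a}.
\end{equation}

The hypersurface $M_{a,Z}$ consists of the piece $\{r=a,\ |z|\leq Z\}$ of the tube, whose volume is proportional to $Z$, and of two caps which up to isometry do not depend on $Z$. Since $p<\infty$, the norm $\|H\|_p$ on $M_{a,Z}$ tends to $H_a$ as $Z\to\infty$. For fixed $Z$, it depends continuously on $a$.

Let $0<\delta<r_0$. For large $Z$, this norm is greater than $h$ at $a=r_0-\delta$ and smaller than $h$ at $a=r_0+\delta$. So it equals $h$ for some $a<r_0+\delta$. By (\ref{eq:tubes}), the supremum is at least $(n-1)^2/(4\sinh^2(r_0+\delta))$. Letting $\delta\to0$ finishes the proof.
\findemo


\subsection{Proof of Theorem \ref{t:revolution}}

We first describe $\psi_\pm$, beginning with the case $g=g_0$. Let $s$ be arc length and write
\[\partial_s=\cos\theta\,\omega+\sin\theta\,e,\qquad\nu=-\sin\theta\,\omega+\cos\theta\,e,\]
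where $\theta(0)=0$, $\theta(\ell)=\pi$, and $0<\theta<\pi$ on $(0,\ell)$. Then $\rho'=\cos\theta$ and $nH=\theta'+m\sin\theta/\rho$. Conjugation by the Clifford element
\begin{equation}\label{eq:rotor}
\mathcal R:=\cos\frac\theta2+\sin\frac\theta2\;\omega\cdot e
\end{equation}
sends $\omega$ to $\partial_s$ and $e$ to $\nu$. Since $\nabla_{\partial_s}=\wn_{\partial_s}-\frac{\theta'}{2}\omega\cdot e\cdot$, multiplication by $\mathcal R$ realizes the parallel transport along the meridians. The unit spinors $\sigma_+:=\mathcal R\cdot\psi_0$ and $\sigma_-:=\partial_s\cdot\nu\cdot\sigma_+$ are thus parallel along the meridians. They satisfy $i\nu\cdot\sigma_\pm=\pm\sigma_\pm$ and
\[\psi_0=\cos\frac\theta2\,\sigma_+-\sin\frac\theta2\,\sigma_-.\]
By (\ref{eq:warped}), the equation $D(\psi_0)_+=\frac{nH}{2}(\psi_0)_-$ reads
\[\Big(-\frac{\theta'}{2}\sin\frac\theta2+\frac{m\cos\theta}{2\rho}\cos\frac\theta2-\frac1\rho\cos\frac\theta2\,B\Big)\sigma_+=-\Big(\frac{\theta'}{2}+\frac{m\sin\theta}{2\rho}\Big)\sin\frac\theta2\,\sigma_+.\]
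This simplifies to $B\sigma_+=\frac m2\sigma_+$, and anticommutation gives $B\sigma_-=-\frac m2\sigma_-$.

For a general metric $g=u^2g_0$, the factor $u$ depends only on $s$ along $M$. Hence $\sigma_\pm$ remain parallel along the meridians, and
\[\psi_+=u^{1/2}\cos\frac\theta2\,\sigma_+,\qquad\psi_-=-u^{1/2}\sin\frac\theta2\,\sigma_-,\qquad B\sigma_\pm=\pm\frac m2\sigma_\pm.\]
From now on $s$, $\ell$ and $\rho$ refer to the metric $g$.

We claim that
\begin{equation}\label{eq:claim}
\int_0^\ell\Big|a'-\frac\beta\rho a\Big|^2ds\geq\mu(\psi)\int_0^\ell|a|^2ds
\end{equation}
for all $a\in C_c^\infty((0,\ell),\mathbb C)$ and all $\beta$ with $|\beta|\geq m/2$. Assume first that $\beta\geq m/2$. Put $b:=a'-\beta a/\rho$ and $E(s):=\exp\int_{\ell/2}^s\rho^{-1}$. Since $E$ is increasing,
\[|a(s)|=\Big|\int_s^\ell\Big(\frac{E(s)}{E(t)}\Big)^\beta b(t)\,dt\Big|\leq\int_s^\ell\Big(\frac{E(s)}{E(t)}\Big)^{m/2}|b(t)|\,dt=:a_0(s).\]
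The $C^1$ function $a_0$ solves $a_0'-\frac{m}{2\rho}a_0=-|b|$. It vanishes near $\ell$ and is a constant multiple of $E^{m/2}$ near $0$. Moreover, $(\ln(E/\rho))'=(1-\rho')/\rho$ is bounded near $0$, and $\cos\frac\theta2>0$ on $[0,\ell)$. Therefore $\rho^{-m/2}a_0\sigma_+=f\psi_+$ for a real Lipschitz function $f$ on $M$. By density, the inequality $\|D(f\psi_+)\|^2\geq\mu_+(\psi)\|f\psi_+\|^2$ holds for such functions. In view of (\ref{eq:warped}), it says that
\[\int_0^\ell|b|^2ds\geq\mu_+(\psi)\int_0^\ell a_0^2\,ds\geq\mu(\psi)\int_0^\ell|a|^2ds.\]
For $\beta\leq-m/2$, the same argument applies with the two poles exchanged and with $\psi_-$ in place of $\psi_+$. This proves (\ref{eq:claim}). By (\ref{eq:modes}) and density, $\lambda_1(D_M^2)\geq\mu(\psi)$. Theorem \ref{t:chiral} gives the reverse inequality.

Now let $g=g_0$ and suppose that $\mu(\psi)=\lambda_1(L_\psi)=:\lambda$. Since $L_\psi=\Delta+\frac{n^2}{4}H^2$, we have $\lambda>0$, and the positive first eigenfunction $f$ depends only on $s$. The spinor $f\psi$ minimizes the Rayleigh quotient of $D^2$. Hence $f\psi_+$ and $f\psi_-$ are eigenspinors of $D^2$ for the eigenvalue $\lambda$, and so is $D(f\psi_-)$.

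Both $f\psi_+$ and $D(f\psi_-)=\big(\frac{nH}{2}f\cos\frac\theta2+f'\sin\frac\theta2\big)\sigma_+$ have the form $y(s)\sigma_+$, with $y$ real and smooth up to $s=0$. By (\ref{eq:warped}), the two functions $\rho^{m/2}y$ solve the linear equation $-(\frac{d}{ds}+\frac m{2\rho})(\frac{d}{ds}-\frac{m}{2\rho})a=\lambda a$, which has no first-order term. Their Wronskian is thus constant, and it tends to $0$ at $s=0$. So $D(f\psi_-)=cf\psi_+$ for some real constant $c$. Applying $D$ shows that $c\neq0$ and $D(f\psi_+)=\frac\lambda cf\psi_-$. Taking the real part of the product of $D(f\psi)$ with $\psi$, we obtain
\[\frac{nH}{2}=c\cos^2\frac\theta2+\frac\lambda c\sin^2\frac\theta2.\]
Thus $H=c_1+c_2\,g(\nu,e)$ for some constants $c_1,c_2$. As $\int_M\nu=\int_MH\nu=0$, it follows that $c_2=0$. Integrating $(\rho^m\sin\theta)'=nH\rho^m\rho'$ from the pole now gives $\sin\theta/\rho=H$. Hence all principal curvatures equal $H$, and $M$ is round.
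\findemo


\subsection{The case of cylinders and pseudo-hyperbolic spaces}

For a parallel spinor, it was left undecided in \cite[Rem.~3.6]{GHR} whether equality in (\ref{eq:GHR}) forces $H$ to be constant. We finish with examples showing that it does not, together with their hyperbolic counterparts. The spectral computation is of the kind carried out in \cite{Kraus01}.

Let $(N^{n-1},g_N)$ be a closed connected spin manifold with a non-zero parallel spinor, for instance a flat torus with its trivial spin structure. For $\varepsilon,X>0$, consider the metric
\[g_0:=dx^2+dy^2+\varepsilon^2g_N\qquad\textrm{on }(\R/X\mathbb Z)\times\R\times N,\]
with the product spin structure which is trivial along the circle. It has non-zero parallel spinors $\psi_0$ with $i\partial_y\cdot\psi_0=\pm\psi_0$, for both signs. On $\{y>0\}$, the spinors $y^{-1/2}\psi_0$ are imaginary Killing spinors, for both Killing constants, of the complete pseudo-hyperbolic metric $y^{-2}g_0$ (see \cite{Baum}).

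\begin{prop}\label{p:examples}
Let $n\geq2$ and $k>1$. In each of the following cases, there are $X,\varepsilon>0$ and a closed immersed hypersurface $M\cong\Sp^1\times N$ with the stated properties.
\begin{enumerate}
\item For the metric $g_0$: equality holds in {\rm(\ref{eq:GHR})} for every non-zero parallel spinor, and $H$ is not constant.
\item For the metric $y^{-2}g_0$: one has $H=k$ and $\lambda_1(D_M^2)=\frac{n^2}{4}(k^2-1)$, so that equality holds in {\rm(\ref{eq:Ginoux})} and {\rm(\ref{eq:GHR})}, and $M$ has no umbilical point.
\end{enumerate}
\end{prop}

{\it Proof:} We take $M=\gamma\times N$, where $\gamma(s)=(x(s),y(s))$ is a curve parametrized by arc length, with tangent angle $\theta$.

In the first case, let $\theta'=k-\cos\theta$, $x'=\cos\theta$ and $y=\ln(k-\cos\theta)$, so that $y'=\sin\theta$. The angle increases by $2\pi$ over the length $\ell=2\pi/\sqrt{k^2-1}$. Meanwhile $x$ increases by $X:=\int_0^{2\pi}(k-\cos\theta)^{-1}\cos\theta\,d\theta>0$, so $\gamma$ closes up. The function $nH=k-\cos\theta$ is not constant. The positive function $f=(k-\cos\theta)^{-1/2}$ satisfies $f'=-\frac12f\sin\theta$, whence
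\[L_\psi f=-f''+\frac14(k-\cos\theta)^2f=\frac{k^2-1}{4}f.\]
Thus $\lambda_1(L_\psi)=\pi^2/\ell^2$.

In the second case, let $\theta'=n(k-\cos\theta)$, $x'=y\cos\theta$ and $y=(k-\cos\theta)^{1/n}$, so that $y'=y\sin\theta$. Now $\ell=2\pi/(n\sqrt{k^2-1})$, and $\gamma$ closes up for $X:=\frac1n\int_0^{2\pi}(k-\cos\theta)^{\frac1n-1}\cos\theta\,d\theta>0$. The principal curvatures are $\theta'+\cos\theta$, with multiplicity one, and $\cos\theta$, with multiplicity $n-1$. So $H=k$ and no point is umbilical. The constant function is a positive eigenfunction of $L_\psi$, and $\lambda_1(L_\psi)=\frac{n^2}{4}(k^2-1)=\pi^2/\ell^2$.

In both cases it remains to prove that $\lambda_1(D_M^2)\geq\pi^2/\ell^2$. The induced metric is $ds^2+\rho^2g_N$, with $\rho=\varepsilon$ or $\rho=\varepsilon/y$. The parallel transport along $\gamma$ is given by (\ref{eq:rotor}) with $\omega=\partial_x$ and $e=\partial_y$, and this element changes sign when $\theta$ increases by $2\pi$. The coefficients in (\ref{eq:modes}) therefore satisfy $a_j(s+\ell)=-a_j(s)$. If $\beta_j=0$, Fourier expansion gives $\int_0^\ell|a_j'|^2\geq\frac{\pi^2}{\ell^2}\int_0^\ell|a_j|^2$. The non-zero $\beta_j$ are bounded away from $0$ independently of $\varepsilon$. For small $\varepsilon$, (\ref{eq:maxrho}) gives the same lower bound for these modes.
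\findemo

\begin{erem}
{\rm The second family contradicts the umbilicity assertion of \cite[Thm.~4.1]{GHR} in the generality in which it is stated there. The argument given for it passes from an upper bound on the lowest non-negative eigenvalue of a Dirac-type operator to the stationarity of every eigenvalue branch through it. This step can fail at a multiple eigenvalue. Our examples do not lie in $\R^{n+1}$ or $\Hy^{n+1}$, and we do not classify the hypersurfaces of these two spaces for which (\ref{eq:GHR}) is an equality. No result of \cite[Sec.~4]{GHR} has been used in this paper.}
\end{erem}


\end{document}
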